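\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\idx}{idx}
\def\p{\partial}
\def\m{\mathbf m}
\def\cO{\mathcal O}
\title[Basic tuples and the connection formula]
{Basic tuples and the connection formula for rigid Fuchsian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
The middle convolution of Katz \cite{Kz} (cf.~\cite{DR}) acts on spectral types
as a reflection of a Kac-Moody root system \cite{CB}.
In this setting Oshima \cite{O1} obtained two results.
Only finitely many basic tuples share an index of rigidity
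\cite[Proposition~8.1]{O1}.
A rigid Riemann scheme determines a single equation, and its connection
coefficient is a quotient of gamma functions indexed by rigid decompositions
\cite[Theorem~9.2]{O1}.
The proof of the latter was postponed to \cite{O2}.
There a universal operator is constructed, the gamma factors produced by the
Riemann-Liouville integral are followed along Katz's reduction, and they are
matched with the decompositions (cf.~\cite[Theorems~6.14 and 12.6]{O2}).

This note contains short proofs of both results.
The first is reduced to one inequality in \S\ref{sec:B}.
For the second, which is Theorem~\ref{thm:c}, we keep Katz's reduction and the
operator form of the middle convolution from \cite{O2} and simplify the rest
in three ways.
A Riemann scheme is read as a system of linear conditions on an operator, and
the middle convolution only translates these conditions.
This gives existence and uniqueness at once, with no universal operator.
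The connection coefficient is read from Taylor coefficients by Darboux's method
(cf.~\cite{Da}, \cite{SS}, \cite{LN}), so we need neither an integral nor an
analytic continuation in the exponents.
Finally we admit roots of order zero in the decompositions.
Then no gamma factor appears or disappears during the reduction, and it is
enough to check the formula, together with the combinatorial identity that
accompanies it, in order one.

Besides the classical local theory of regular singularities and Stirling's
formula, we use only the facts (A) and (B) in \S\ref{sec:T}.
No result of \cite{O1} or \cite{O2} is assumed.

\section{Tuples of partitions and roots}\label{sec:T}
Fix $k\ge0$ and positive integers $n_0,\dots,n_k$.
Let $Q$ be the lattice of integer arrays
$\m=(m_{j,\nu})_{0\le j\le k,\,1\le\nu\le n_j}$ whose row sums
$\sum_\nu m_{j,\nu}$ all have the same value $\ord\m$.
We call $\m\in Q$ a \textsl{tuple} if $\ord\m>0$ and no entry is negative.
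Zero entries are allowed. Put
\begin{equation}
 (\m|\m'):=\sum_{j,\nu}m_{j,\nu}m'_{j,\nu}-(k-1)\ord\m\cdot\ord\m',
 \qquad \idx\m:=(\m|\m).
\end{equation}
Let $e_{j,\nu}$ be the array with $1$ at $(j,\nu)$ and $0$ elsewhere.
The \textsl{simple roots} $\alpha_0:=\sum_je_{j,1}$ and
$\alpha_{j,\nu}:=e_{j,\nu+1}-e_{j,\nu}$ $(1\le\nu<n_j)$ form a basis of $Q$:
\begin{equation}\label{eq:basis}
 \m=(\ord\m)\,\alpha_0+\sum_{j,\nu}(m_{j,\nu+1}+\dots+m_{j,n_j})\,\alpha_{j,\nu}.
\end{equation}
Their Gram matrix is the Cartan matrix of a star-shaped diagram.
The reflection in $\alpha_{j,\nu}$ exchanges two neighbouring entries of the
row $j$, and the reflection in $\alpha_0$ is
\begin{equation}
 r_0\m=\m-d(\m)\alpha_0,\qquad
 d(\m):=(\m|\alpha_0)=\sum_jm_{j,1}-(k-1)\ord\m.
\end{equation}
These reflections generate the Weyl group $W$, and the images of simple roots
under $W$ are the \textsl{real roots}.
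Let $Q_+$ be the set of non-negative integral combinations of simple roots.

A tuple $\m$ of order $n$ is \textsl{rigid} if $\idx\m=2$ and, for generic
eigenvalues with multiplicities $m_{j,\nu}$ and total trace zero, there is an
irreducible collection of $k+1$ diagonalizable matrices of size $n$ with these
eigenvalues and with sum zero. We quote the following.

\smallskip
(A) (\cite[\S1.3 and Chapter~3]{Kc}) A real root belongs to $Q_+$ or to $-Q_+$.
If $(\m|\alpha)\le0$ for every simple root $\alpha$, then $W\m\subset\m+Q_+$.

(B) (\cite{Kz}, \cite{CB}) A tuple is rigid if and only if it is a real root.

\begin{lmm}\label{lmm:root}
{\rm i)} The real roots of order $0$ are the arrays $e_{j,\nu}-e_{j,\nu'}$ with
$\nu\ne\nu'$. A real root of positive order is a tuple, and a tuple of order $1$
is a real root.

{\rm ii)} If $\m$ is rigid and $n=\ord\m\ge2$, then $\ord r_0\m>0$.
If moreover each $m_{j,1}$ is maximal in its row, then $\ord r_0\m<n$.
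\end{lmm}
\begin{proof}
i) In order $0$ the equality $(\m|\m)=2$ reads $\sum m_{j,\nu}^2=2$, which forces
the stated form. These arrays and the tuples of order $1$ arise from simple roots
by permutations within rows. A real root of positive order lies in $Q_+$ after any
such permutation, and the last entry of a row is a coefficient in
\eqref{eq:basis}. Hence no entry is negative.

ii) Since $\m$ is not a multiple of $\alpha_0$, the root $r_0\m$ has a positive
coefficient at some $\alpha_{j,\nu}$ and so lies in $Q_+$.
If its order were $0$, then $n=-(r_0\m|\alpha_0)\le1$ by i).
The last claim follows from
$2=\idx\m\le n\sum_jm_{j,1}-(k-1)n^2=n\,d(\m)$.
\end{proof}

For an array $\lambda=(\lambda_{j,\nu})$ of complex numbers and $\beta\in Q$ put
\begin{equation}
 \langle\lambda,\beta\rangle:=\sum_{j,\nu}\beta_{j,\nu}\lambda_{j,\nu}-\ord\beta,
 \qquad |\{\lambda_\beta\}|:=\langle\lambda,\beta\rangle+1.
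\end{equation}
\begin{dfn}\label{dfn:gen}
We call $\lambda$ \textsl{generic} for a rigid tuple $\m$ if the Fuchs relation
$|\{\lambda_\m\}|=0$ holds and $\langle\lambda,\beta\rangle\notin\mathbb Z$ for the
real roots $\beta\ne\pm\m$.
\end{dfn}
Each $\beta$ excludes a family of parallel hyperplanes from the space defined by
the Fuchs relation. For a given $\m$ only finitely many $\beta$ will be used.

\section{A classification of basic tuples}\label{sec:B}
A tuple $\m$ is \textsl{basic} if its rows are non-increasing, its entries have no
common divisor greater than $1$, and $d(\m)\le0$.
Zero entries and rows with a single non-zero entry affect neither $d(\m)$ nor
$\idx\m$, and we delete them in i) and ii) below.
In this section $k$ and $n_j$ may vary.

\begin{prp}\label{prp:basic}
{\rm i)} A basic tuple satisfies $\idx\m\le0$ and $\ord\m\le6-3\idx\m$.
The number of basic tuples with a given index is finite.

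{\rm ii)} Up to the order of the rows, the basic tuples of index $0$ are
\[
 11,11,11,11\qquad 111,111,111\qquad 22,1111,1111\qquad 33,222,111111.
\]

{\rm iii)} A $W$-orbit contains at most one basic tuple.
\end{prp}
\begin{proof}
A basic tuple satisfies $(\m|\alpha)\le0$ for all simple roots $\alpha$.
By (A) the difference of two basic tuples in one orbit lies in $Q_+\cap(-Q_+)$,
which gives iii).

Put $n=\ord\m$ and $p=-\idx\m$. Since
$k+1\le\sum_j(n^2-\sum_\nu m_{j,\nu}^2)=2n^2+p$, finiteness follows from any bound
for $n$ in terms of $p$. We have
\begin{equation}\label{eq:id}
 p=-n\,d(\m)+\sum_j\varepsilon_j,\qquad
 \varepsilon_j:=\sum_\nu m_{j,\nu}(m_{j,1}-m_{j,\nu})\ge0.
\end{equation}
Thus $p\ge0$, and $n\le p$ unless $d(\m)=0$. So assume $d(\m)=0$.
Put $J=\{j\,;\,\varepsilon_j>0\}$ and $s=\#J$.
An entry smaller than $m_{j,1}$ contributes at least $m_{j,1}-1$ to $\varepsilon_j$,
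while $m_{j,1}=n/n_j$ for $j\notin J$. Hence $d(\m)=0$ gives
\begin{equation}\label{eq:chi}
 \chi n=\sum_{j\in J}m_{j,1}\le p+s,\qquad
 \chi:=s-2+\sum_{j\notin J}\Bigl(1-\frac1{n_j}\Bigr).
\end{equation}

If $s=0$, which is the case exactly when $p=0$, then $\sum_j(1-1/n_j)=2$.
The solutions are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, and $n$ is the
least common multiple of the $n_j$ because the entries are coprime. This is ii).

If $s>0$, then $\chi>0$. For $s\ge2$ this implies $\chi\ge s/4$, so $n\le2p+4$.
For $s=1$ it implies $\chi\in\{\frac16,\frac14,\frac3{10}\}$ or $\chi\ge\frac13$,
so $n\le6p+6$. The finiteness is now proved.

To obtain $n\le3p+6$ only the case $s=1$, $\chi<\frac13$ remains.
The largest entry of the row in $J$ is $a=\chi n$.
If two entries of this row are smaller than $a$, then $p\ge2(a-1)$ and
$n\le6a\le3p+6$. If just one is smaller, then $a$ does not divide $n$ and so
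$\chi=\frac3{10}$. Then $n=10t$, $a=3t$, the smaller entry is $t$, and
$3p+6=6t^2+6>n$.
\end{proof}
\begin{rem}
The identity \eqref{eq:id} and the arguments for ii) and iii) are as in \cite{O1},
and the list is due to Kostov \cite{Ko}.
The inequality \eqref{eq:chi} takes the place of the remaining estimates in
\cite{O1}. The bound in i) is that of \cite[Proposition~7.13]{O2}.
In the proof of i) coprimality is needed only when $p=0$.
\end{rem}

\section{Spaces of Fuchsian operators}\label{sec:V}
Let $z_0,\dots,z_k$ be distinct points of the Riemann sphere.
After a M\"obius transformation we have $z_k=\infty$. Put $\p=\frac d{dx}$ and
\[
 t_j=x-z_j\quad(j<k),\qquad t_k=x^{-1},\qquad
 \cO_j^s=t_j^s\,\mathbb C[[t_j]]\quad(s\in\mathbb C).
\]
\begin{dfn}
For a tuple $\m$ of order $n$ put $w_j=-n$ $(j<k)$ and $w_k=n$.
Let $V(\m,\lambda)$ be the vector space of operators $P=\sum_{i=0}^np_i(x)\p^i$,
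whose coefficients are rational with poles only among the $z_j$, such that
\begin{align}
 P\cO_j^s&\subset\cO_j^{s+w_j}&&(0\le j\le k,\ s\in\mathbb C),\label{eq:V1}\\
 P\cO_j^{\lambda_{j,\nu}}&\subset\cO_j^{\lambda_{j,\nu}+w_j+m_{j,\nu}}
 &&(0\le j\le k,\ 1\le\nu\le n_j).\label{eq:V2}
\end{align}
\end{dfn}
We can write $Pt_j^s=\sum_rq_r(s)t_j^{s+r}$ with polynomials $q_r$, and
\eqref{eq:V1} means $q_r=0$ for $r<w_j$. So it suffices to test \eqref{eq:V1} for
$s\notin\mathbb Z$. In terms of the coefficients it says that $p_i=O(t_j^{i-n})$ at
$z_j$ for $j<k$ and $p_i=O(x^{i-n})$ at $\infty$.
Therefore $p_n$ is constant, and for $p_n=1$ this is Fuchs's criterion for regular
singularities.

\begin{lmm}\label{lmm:loc}
Suppose that $P$ satisfies \eqref{eq:V1} with $p_n=1$ and that
$\lambda_{j,1},\dots,\lambda_{j,n_j}$ are distinct modulo $\mathbb Z$.
Then \eqref{eq:V2} holds at $z_j$ if and only if the exponents of $Pu=0$ at $z_j$
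are $\lambda_{j,\nu}+i$ $(1\le\nu\le n_j,\ 0\le i<m_{j,\nu})$ and the local
monodromy is semisimple.
\end{lmm}
\begin{proof}
We omit the index $j$. The indicial polynomial $q_w$ has degree $n$, and
\eqref{eq:V2} makes it vanish at the $n$ listed numbers.
So we may assume that these are the exponents.
Then $P:\cO^{\lambda_\nu+m_\nu}\to\cO^{\lambda_\nu+w+m_\nu}$ is triangular with
non-zero diagonal entries, hence bijective.
The kernel of $P$ on $\cO^{\lambda_\nu}$ is therefore isomorphic to that of the
induced map
\[
 \cO^{\lambda_\nu}/\cO^{\lambda_\nu+m_\nu}\longrightarrow
 \cO^{\lambda_\nu+w}/\cO^{\lambda_\nu+w+m_\nu},
\]
and it has dimension $m_\nu$ exactly when \eqref{eq:V2} holds for $\nu$.
Formal solutions at a regular singularity converge, so this kernel is the
eigenspace of the local monodromy for $e^{2\pi\sqrt{-1}\lambda_\nu}$.
\end{proof}

\section{Middle convolutions}\label{sec:M}
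Permuting a row of $\m$ and of $\lambda$ simultaneously does not change
$V(\m,\lambda)$. An \textsl{addition} $P\mapsto gPg^{-1}$ with
$g=\prod_{j<k}t_j^{c_j}$ is an isomorphism onto the space in which $c_j$ is added to
the row $j<k$ of $\lambda$ and $\sum c_j$ is subtracted from the row $k$.
It preserves $p_n$ and the linear form $\langle\lambda,\cdot\,\rangle$.
Thus we can always arrange that
\begin{equation}\label{eq:norm}
 \lambda_{j,1}=0\quad(j<k),\qquad\lambda_{k,1}=1+\mu,
 \qquad\text{where }\mu=\langle\lambda,\alpha_0\rangle.
\end{equation}
Let $\m$ be rigid of order $n\ge2$ and let $\lambda$ be generic with
\eqref{eq:norm}. Define $\tilde\m=r_0\m$ and
\begin{equation}\label{eq:tl}
 \begin{aligned}
 \tilde\lambda_{j,1}&=0,&\tilde\lambda_{j,\nu}&=\lambda_{j,\nu}+\mu
   &&(j<k,\ \nu\ge2),\\
 \tilde\lambda_{k,1}&=1-\mu,&\tilde\lambda_{k,\nu}&=\lambda_{k,\nu}-\mu&&(\nu\ge2).
 \end{aligned}
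\end{equation}
Evaluation at the simple roots shows
$\langle\tilde\lambda,r_0\beta\rangle=\langle\lambda,\beta\rangle$ for $\beta\in Q$.
By Lemma~\ref{lmm:root} the array $\tilde\m$ is a rigid tuple, and $\tilde\lambda$
is generic for it. None of the numbers $\mu$, $\lambda_{j,\nu}$,
$\tilde\lambda_{j,\nu}$ $(\nu\ge2)$ is an integer, since modulo $\mathbb Z$ each is
the value of $\langle\lambda,\cdot\,\rangle$ at a real root of order $0$ or $1$.

Let $A$ be the algebra generated by $\p$ and $\theta=x\p$, that is, the span of
$x^i\p^l$ with $i\le l$. It has the basis $\p^r\theta^i$ and the defining relation
$\theta\p=\p(\theta-1)$. Hence $\tau(\p)=\p$ and $\tau(\theta)=\theta-\mu$ define an
automorphism $\tau$ of $A$, which preserves the order and the leading coefficient
of an operator. Put
\[
 f=\prod_{j<k}t_j^{\,n-m_{j,1}},\qquad h=\tilde m_{k,1}=\deg f-n,
 \qquad\tilde h=m_{k,1}.
\]
\begin{prp}\label{prp:mc}
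The relation
\begin{equation}\label{eq:mc}
 \tau(\p^hfP)=\p^{\tilde h}f\tilde P
\end{equation}
defines a linear isomorphism $P\mapsto\tilde P$ of $V(\m,\lambda)$ onto
$V(\tilde\m,\tilde\lambda)$. The coefficient of $\p^n$ in $P$ equals that of
$\p^{\ord\tilde\m}$ in $\tilde P$.
\end{prp}
\begin{proof}
We describe the image $U$ of $V(\m,\lambda)$ under the injection
$P\mapsto R=\p^hfP$. For $j<k$ and $\nu=1$ the condition \eqref{eq:V2} reads
$fP\cO_j^0\subset\cO_j^0$, and these conditions together mean
$fP\in\mathbb C[x,\p]$. All other conditions concern series with non-integral
exponents. On such a series $\p$ lowers the leading exponent by exactly one at a
finite point and raises it by exactly one at $\infty$.
Hence, with $v_j=m_{j,1}+h$, the space $U$ consists of the
$R\in\p^h\mathbb C[x,\p]$ of order at most $n+h$ such that for all $s$
\begin{align}
 R\cO_j^s&\subset\cO_j^{s-v_j},&
 R\cO_j^{\lambda_{j,\nu}}&\subset\cO_j^{\lambda_{j,\nu}-v_j+m_{j,\nu}}
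 &&(j<k,\ \nu\ge2),\label{eq:U1}\\
 R\cO_k^s&\subset\cO_k^s,&
 R\cO_k^{\lambda_{k,\nu}}&\subset\cO_k^{\lambda_{k,\nu}+m_{k,\nu}}
 &&(\nu\ge1).\label{eq:U2}
\end{align}
The first inclusion in \eqref{eq:U2} means $R\in A$. For every $z\in\mathbb C$ an
element of $A$ has a unique expression
$R=\sum_{r\ge0}\p^rq^z_r\bigl((x-z)\p\bigr)$ with polynomials $q_r^z$, and then
\[
 R(x-z)^s=\sum_rq^z_r(s)\,s(s-1)\cdots(s-r+1)\,(x-z)^{s-r}.
\]
So \eqref{eq:U1} is equivalent to
\begin{equation}\label{eq:q1}
 q_r^{z_j}=0\quad(r>v_j),\qquad
 q_r^{z_j}(\lambda_{j,\nu}+i)=0\quad(i,r\ge0,\ i-r<m_{j,\nu}-v_j).
\end{equation}
Likewise, if $s\notin\mathbb Z$ or $s=1$, the inclusion
$R\cO_k^s\subset\cO_k^{s+\ell}$ is equivalent to
\begin{equation}\label{eq:q2}
 q_r^0(-s-i)=0\qquad(i,r\ge0,\ i+r<\ell).
\end{equation}

For $R\in A$ the condition $R\in\p^h\mathbb C[x,\p]$ is also of this form, with
$(s,\ell)=(1,h)$. Indeed \eqref{eq:q2} then makes $q^0_r(\theta)$ divisible by
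$(\theta+1)\cdots(\theta+h-r)=\p^{h-r}x^{h-r}$ for $r<h$.
Conversely the $h$-th derivative of a Laurent series in $x^{-1}$ contains none of
$x^{-1},\dots,x^{-h}$, so $R\in A\cap\p^h\mathbb C[x,\p]$ maps $\cO_k^1$ into
$\cO_k^{1+h}$.

Thus $U$ is the space of $R\in A$ of order at most $n+h$ that satisfy
\eqref{eq:q1} for $j<k$, $\nu\ge2$ and satisfy \eqref{eq:q2} for
\begin{equation}\label{eq:list}
 (s,\ell)=(1,h),\quad(1+\mu,\tilde h),\quad(\lambda_{k,\nu},m_{k,\nu})\quad(\nu\ge2).
\end{equation}
The space $\tilde U$ attached to $(\tilde\m,\tilde\lambda)$ has the same description
with $\tilde\lambda$ and $-\mu$ in place of $\lambda$ and $\mu$, and with $h$ and
$\tilde h$ exchanged. Here $f$, $n+h$, $v_j$ and $m_{j,\nu}$ $(\nu\ge2)$ are unchanged,
because $r_0$ subtracts one and the same number from $n$ and from all $m_{j,1}$.

Now $\tau$ replaces every $q^z_r(s)$ by $q^z_r(s-\mu)$. This adds $\mu$ to
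$\lambda_{j,\nu}$ in \eqref{eq:q1} and subtracts $\mu$ from $s$ in \eqref{eq:list},
so $\tau U=\tilde U$. The last claim follows by comparing leading coefficients in
\eqref{eq:mc}.
\end{proof}
\begin{rem}
The operation \eqref{eq:mc} is the middle convolution of \cite{O2}, where vanishing
conditions like \eqref{eq:q1} define generalized exponents and their transformation
is computed. What we use is that divisibility by $\p^h$ is one more condition of the
same kind, so that the convolution just exchanges the roles of the first two pairs in
\eqref{eq:list}. A related geometric view of linear spaces of operators is found in
\cite{Ra}.
\end{rem}

\section{Connection problem}\label{sec:C}
We write $\m=\m'\oplus\m''$ if $\m=\m'+\m''$ and all three tuples are rigid.

\begin{thm}[{\cite[Theorem~9.2]{O1}}]\label{thm:c}
Let $\m$ be a rigid tuple of order $n$ and let $\lambda$ be generic.

{\rm i)} There is exactly one Fuchsian equation $Pu=0$ of order $n$, with no
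singularity outside $\{z_0,\dots,z_k\}$, which has the exponents
$\lambda_{j,\nu}+i$ $(1\le\nu\le n_j,\ 0\le i<m_{j,\nu})$ and a semisimple local
monodromy at each $z_j$.

{\rm ii)} Let $k=2$ and $(z_0,z_1,z_2)=(0,1,\infty)$. Suppose that all $m_{j,\nu}$ are
positive and $m_{0,n_0}=m_{1,n_1}=1$. On $0<x<1$ take the local solutions
\[
 u\in x^{\lambda_{0,n_0}}\bigl(1+x\,\mathbb C\{x\}\bigr),\qquad
 v\in(1-x)^{\lambda_{1,n_1}}\bigl(1+(1-x)\,\mathbb C\{1-x\}\bigr),
\]
and let $c(\m,\lambda)$ be the coefficient of $v$ in the decomposition of $u$ into
eigenvectors of the local monodromy at $1$. Then
\begin{gather}
 c(\m,\lambda)=
 \frac{\displaystyle\prod_{\nu=1}^{n_0-1}\Gamma(\lambda_{0,n_0}-\lambda_{0,\nu}+1)
  \prod_{\nu=1}^{n_1-1}\Gamma(\lambda_{1,\nu}-\lambda_{1,n_1})}
 {\displaystyle\prod_{\m'}\Gamma\bigl(|\{\lambda_{\m'}\}|\bigr)},\label{eq:c}\\
 \sum_{\m'}m'_{j,\nu}=(n_1-1)m_{j,\nu}-\delta_{j,0}(1-n_0\delta_{\nu,n_0})
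  +\delta_{j,1}(1-n_1\delta_{\nu,n_1}),\label{eq:sum}
\end{gather}
where $\m'$ runs over the decompositions $\m=\m'\oplus\m''$ with
$m'_{0,n_0}=m''_{1,n_1}=1$.
\end{thm}

\begin{proof}[Proof of {\rm i)}]
By Lemma~\ref{lmm:loc} it suffices to show that $V(\m,\lambda)$ is spanned by one
operator with $p_n=1$. If $n\ge2$, we move a largest entry of each row to the first
place, apply an addition to get \eqref{eq:norm}, and use Proposition~\ref{prp:mc}.
This lowers $n$ by Lemma~\ref{lmm:root}.
So let $n=1$ and $\m=\sum_je_{j,\ell_j}$. Then \eqref{eq:V1} means
$P=p_1\p+\sum_{j<k}c_j/t_j$ with constants $p_1$ and $c_j$, and \eqref{eq:V2} means
$c_j=-p_1\lambda_{j,\ell_j}$ and $\sum_{j<k}c_j=p_1\lambda_{k,\ell_k}$.
The last equation follows from the others by the Fuchs relation.
\end{proof}

If $n_0=1$ or $n_1=1$ in ii), then $n=n_0=n_1=1$ and $u=v$, and the claims are
trivial. From now on $k=2$ and $n_0,n_1\ge2$. We keep the assumption
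$m_{0,n_0}=m_{1,n_1}=1$ and call these two places \textsl{marked}, but we allow the
other entries to vanish. By i) the number $c(\m,\lambda)$ is still defined.
Let $G(\lambda)$ denote the numerator in \eqref{eq:c}.

\begin{lmm}\label{lmm:inv}
In the situation of Proposition~\ref{prp:mc} we have
$c(\tilde\m,\tilde\lambda)/G(\tilde\lambda)=c(\m,\lambda)/G(\lambda)$.
\end{lmm}
\begin{proof}
Put $a=\lambda_{0,n_0}$, $b=\lambda_{1,n_1}$ and $u=\sum_{N\ge0}u_Nx^{a+N}$.
We mark the objects attached to $(\tilde\m,\tilde\lambda)$ with a tilde.
The termwise map $I:x^s\mapsto\frac{\Gamma(s+1)}{\Gamma(s+\mu+1)}x^{s+\mu}$
$(s\in a+\mathbb Z)$ satisfies $I\p=\p I$ and $I\theta=(\theta-\mu)I$, hence
$IR=\tau(R)I$ for $R\in A$. Then \eqref{eq:mc} gives $\p^{\tilde h}f\tilde PIu=0$, and
$\tilde PIu=0$ because $a+\mu\notin\mathbb Z$.
So $Iu$ is a multiple of $\tilde u$, namely
\begin{equation}\label{eq:uN}
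 \tilde u_N=\frac{\Gamma(a+\mu+1)}{\Gamma(a+1)}\cdot
 \frac{\Gamma(N+a+1)}{\Gamma(N+a+\mu+1)}\,u_N.
\end{equation}

We apply Darboux's method. The function $x^{-a}u$ is holomorphic on
$\mathbb C\setminus[1,\infty)$. Near $1$ it equals
$\sum_\nu(1-x)^{\lambda_{1,\nu}}\varphi_\nu(1-x)$, where the $\varphi_\nu$ are
holomorphic at $0$ and $\varphi_{n_1}(0)=c(\m,\lambda)$.
Given $M$, subtracting finitely many terms of this expansion leaves a function of
class $C^M$ on the closed unit disc, whose Taylor coefficients are $O(N^{-M})$.
The coefficient of $x^N$ in $(1-x)^s$ is $\Gamma(N-s)/\bigl(\Gamma(-s)\Gamma(N+1)\bigr)$
for large $N$, and by Stirling's formula
\begin{equation}\label{eq:St}
 \Gamma(N+s)/\Gamma(N+s')\sim N^{s-s'}(1+\kappa_1N^{-1}+\kappa_2N^{-2}+\cdots).
\end{equation}
Hence $u_N$ has a complete asymptotic expansion in the powers
$N^{-\lambda_{1,\nu}-1-i}$ $(i\ge0)$. As the $\lambda_{1,\nu}$ are distinct modulo
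$\mathbb Z$, the coefficient of $N^{-b-1}$ is $c(\m,\lambda)/\Gamma(-b)$.
Such an expansion is unique, because the coefficient of $N^{s-1}$ is the residue at
$z=s$ of the meromorphic continuation of $\sum_{N\ge1}u_NN^{-z}$.

The same holds for $\tilde u_N$ with $b+\mu$ in place of $b$. Comparing the
coefficients of $N^{-b-\mu-1}$ in \eqref{eq:uN} by means of \eqref{eq:St}, we get
\[
 \frac{c(\tilde\m,\tilde\lambda)}{\Gamma(a+\mu+1)\Gamma(-b-\mu)}
 =\frac{c(\m,\lambda)}{\Gamma(a+1)\Gamma(-b)}.
\]
The denominators are the factors with $\nu=1$ in $G(\tilde\lambda)$ and $G(\lambda)$,
and the other factors agree by \eqref{eq:tl}.
\end{proof}

\begin{proof}[Proof of {\rm ii)}]
Put $\gamma_{j,\nu}=e_{j,n_j}-e_{j,\nu}$ for $j=0,1$ and $\nu<n_j$, and
\begin{align*}
 \sigma&:=\sum_{\nu<n_0}\gamma_{0,\nu}-\sum_{\nu<n_1}\gamma_{1,\nu},\\
 D(\m)&:=\{\beta\in Q\,;\,\beta\text{ and }\m-\beta\text{ are real roots},\
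 \beta_{0,n_0}=1,\ \beta_{1,n_1}=0\}.
\end{align*}
Let $\beta\in D(\m)$. The roots $\beta$ and $\m-\beta$ have the coefficient $1$ at
$\alpha_{0,n_0-1}$ and at $\alpha_{1,n_1-1}$, respectively, so both lie in $Q_+$.
Also $(\m|\beta)=(\m|\m-\beta)=1$, as all three roots have index $2$.
If $\ord\beta=0$, then $\beta=\gamma_{0,\nu}$ for some $\nu$, and $(\m|\beta)=1$ gives
$m_{0,\nu}=0$. In the same way $\ord(\m-\beta)=0$ implies $\m-\beta=\gamma_{1,\nu}$
with $m_{1,\nu}=0$. Thus, if $\m$ has no zero entry, Lemma~\ref{lmm:root} and (B) show
that $D(\m)$ is the set of the $\m'$ in the theorem.
It is therefore enough to prove, with zero entries allowed, that
\begin{equation}\label{eq:goal}
 \frac{c(\m,\lambda)}{G(\lambda)}
 =\prod_{\beta\in D(\m)}\frac1{\Gamma(\langle\lambda,\beta\rangle+1)},
 \qquad\sum_{\beta\in D(\m)}\beta=(n_1-1)\m+\sigma.
\end{equation}

These equalities are invariant under additions, under permutations of the unmarked
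places of a row, and under the step $(\m,\lambda)\mapsto(\tilde\m,\tilde\lambda)$.
Indeed each operation acts on $Q$ by an element $w\in W$ that does not change the two
marked entries of any array, so $D(w\m)=wD(\m)$, and the numbers
$\langle\lambda,\beta\rangle$ are carried along unchanged.
Moreover $w\sigma=\sigma$, since $\sigma$ is constant on the unmarked places of each
row and $(\sigma|\alpha_0)=-1+1=0$.
Finally $c/G$ is preserved. For a permutation this is clear, for an addition $u$ and
$v$ are both multiplied by $x^{c_0}(1-x)^{c_1}$, and the third case is
Lemma~\ref{lmm:inv}.

If $\ord\m\ge2$, each row attains its maximum at an unmarked place, because the marked
entries equal $1$. So the reduction in the proof of i) can be performed by these
operations, and we may assume $\ord\m=1$.

Then $u=v=x^{\lambda_{0,n_0}}(1-x)^{\lambda_{1,n_1}}$ and $c(\m,\lambda)=1$.
For $\beta\in D(\m)$ one of $\beta$ and $\m-\beta$ has order $0$, and
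$\m-\gamma_{j,\nu}$ is always a tuple of order $1$. Hence
\[
 D(\m)=\{\gamma_{0,\nu}\,;\,\nu<n_0\}\sqcup\{\m-\gamma_{1,\nu}\,;\,\nu<n_1\}.
\]
The sum of these elements is $(n_1-1)\m+\sigma$. By the Fuchs relation the
corresponding values of $\langle\lambda,\beta\rangle+1$ are
$\lambda_{0,n_0}-\lambda_{0,\nu}+1$ and $\lambda_{1,\nu}-\lambda_{1,n_1}$, which are the
arguments of the gamma functions in $G(\lambda)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{exa}[Gauss hypergeometric equation]
For $\m=(01,01,01)$ the set $D(\m)$ consists of $\gamma_{0,1}$ and $(01,10,01)$.
The reflection $r_0$ sends $\m$ to $(11,11,11)$ and these two roots to $(01,10,10)$ and
$(01,10,01)$. Hence for the tuple $(11,11,11)$ the connection coefficient is
\[
 \frac{\Gamma(\lambda_{0,2}-\lambda_{0,1}+1)\,\Gamma(\lambda_{1,1}-\lambda_{1,2})}
 {\Gamma(\lambda_{0,2}+\lambda_{1,1}+\lambda_{2,1})\,
  \Gamma(\lambda_{0,2}+\lambda_{1,1}+\lambda_{2,2})},
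\]
which is Gauss's formula.
\end{exa}

\begin{rem}
{\rm i)} The proof also lists the decompositions. They are the images of the
$n_0+n_1-2$ elements of order $0$ or $1$ found above under a single element of $W$.

{\rm ii)} The transformation law in Lemma~\ref{lmm:inv} is due to
\cite[Chapter~12]{O2}, where it comes from the Riemann-Liouville integral.
The use of Darboux's method for connection problems goes back to \cite{SS}.

{\rm iii)} As in \cite[Theorem~9.2]{O1}, the exponents here are generic and ii)
concerns three singular points. Special exponents and further singular points are
treated in \cite{O2}.
\end{rem}

\end{document}
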